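\documentclass[onecolumn,11pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\wtX}{\widetilde{X}}
\newcommand{\wtx}{\widetilde{x}}
\newcommand{\defeq}{\triangleq}

\begin{document}

\title{An Elementary Converse for Local Decoding\\ in Distributed Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vatedka, Chandar, and Tchamkerten showed that if $(X^n,Y^n)$ is a ``confusable'' source and $X^n$ is compressed below its entropy, then a decoder that reads $d$ compressed bits errs on some $X_i$ with probability at least $2^{-O(d)}$, even when it knows $Y^n$. Their proof quotes a reverse hypercontractivity theorem and the rate-distortion converse. We give a short proof that quotes neither. The analytic work is done by one application of Bernoulli's inequality, and the blocklength is handled by an induction on the decoder's error probability itself. The resulting bound is explicit, holds on average over $i$, and is unchanged if the compressed bits are probed adaptively. It applies to any number of sources.
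\end{abstract}

\section{Introduction}

A user of a large compressed file often needs only a few of its symbols, and would like to obtain them by reading only a few compressed bits. For one memoryless source this is possible at any rate above entropy: a constant number of probes recovers any given symbol, with an error probability that vanishes as the blocklength grows~\cite{MCW15,TBW18}. This property is called strong locality.

Does it survive when correlated sources $X^n$ and $Y^n$ are encoded separately, and their correlation is used to lower the rates? Vatedka, Chandar, and Tchamkerten~\cite{VCT22} showed that in general it does not. Call the source confusable if any two values of $X$ are compatible with a common value of $Y$. The main theorem of~\cite{VCT22} says that if such a source has $X^n$ compressed below $H(X)$, then every decoder making $d$ probes has error probability at least $2^{-O(d)}$ on some symbol, whatever the blocklength. The difficult step of the proof is supplied by a theorem on reverse hypercontractivity~\cite{Kam15}.

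In this paper we prove the theorem from first principles. Since the rate is too low, the probed bits leave undecided two sets of source sequences, each of probability $2^{-O(d)}$, that disagree on $X_i$. The decoder has to tell these sets apart using $Y^n$. We bound the error of any such test by removing one letter at a time. Each step rests on a simple observation about two nonnegative functions of mean one, with maxima $1+s$ and $1+t$. Negative correlation can lower the mean of their product by at most $st$, while confusability makes the two maxima occur together with positive probability. Raising the product to the power $r$ multiplies the loss by $r$ and the gain by about $r^2$, so the gain wins once $r$ is a large enough constant.

\subsection{Literature on local decoding and reverse hypercontractivity}

Locally decodable source codes for random sources were introduced by Makhdoumi \emph{et al.}~\cite{MHMP15}, and strongly local codes for one source were built in~\cite{MCW15,TBW18}. The distributed converse was first proved for doubly symmetric binary sources~\cite{VCT22a}, and then for all confusable sources~\cite{VCT22}. The latter paper also shows that confusability cannot be dropped, and that coding short blocks separately attains error $2^{-\Theta(d)}$ inside the Slepian-Wolf region. We do not revisit these achievability results. More recent work of the same authors concerns privacy constraints on local decoding~\cite{CTV25,CTV26}.

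Reverse hypercontractivity is due to Borell~\cite{Bor82}. Its two-set form bounds from below the probability that two correlated strings fall in two given sets; for the binary cube see~\cite{MORSS06}. Mossel, Oleszkiewicz, and Sen~\cite{MOS13} extended it to finite distributions of full support, by means of log-Sobolev inequalities and a comparison of Dirichlet forms. Kamath~\cite{Kam15} treated it through information measures. Dikstein and Hopkins~\cite{DH24} gave a combinatorial derivation from concentration of measure that also covers high dimensional expanders. None of these results is used below.

\subsection{Paper organization}
Section~\ref{sec:pre} describes the model and Section~\ref{sec:main} states the result. Section~\ref{sec:proof} contains the entire proof. Section~\ref{sec:ext} treats more than two sources, and Section~\ref{sec:end} concludes.

\section{Preliminaries and Problem Statement}\label{sec:pre}

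\subsection{Distributed compression without locality}
The pairs $(X_1,Y_1),\ldots,(X_n,Y_n)$ are i.i.d.\ with law $p_{XY}$ on a finite set $\cX\times\cY$. Letters of probability zero are removed from $\cX$ and $\cY$. We write $[n]\defeq\{1,\ldots,n\}$ and take logarithms to base two.

The sequences $X^n$ and $Y^n$ are encoded separately, into $nR_1$ and $nR_2$ bits. A decoder that reads both codewords in full can operate at rates $R_1$ down to $H(X|Y)$, provided $R_2$ is large enough~\cite{SW73}.

\subsection{Distributed compression with locality}\label{sec:local}
For a converse we may give the decoder all of $Y^n$, since it can then compute the second codeword itself. Let $C\in\{0,1\}^{nR_1}$ be the codeword of $X^n$. On input $i\in[n]$, a \emph{local decoder} probes a set $\cI_i$ of at most $d$ positions of $C$ and outputs an estimate $\hat X_i(C_{\cI_i},Y^n)$. Here $C_{\cI_i}\in\{0,1\}^d$ lists the bits read, in order, padded with zeros if necessary.

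The encoder and the decoder may use private or shared randomness that is independent of $(X^n,Y^n)$. Each probed position may depend on $i$, on this randomness, and on the bits of $C$ already read, but not otherwise on the sources. This includes the nonadaptive decoders of~\cite{VCT22}, with fixed or random $\cI_i$.

\subsection{Statement of the problem}
Let
\[
\varepsilon_i\defeq\Pr[\hat X_i(C_{\cI_i},Y^n)\neq X_i].
\]
Strong locality requires $\max_i\varepsilon_i\to0$ as $n\to\infty$ with $d$ bounded. To rule it out for $R_1<H(X)$, we seek a lower bound on $\max_i\varepsilon_i$ that does not depend on $n$.

\section{Main results}\label{sec:main}

\begin{definition}[Source confusability~\cite{VCT22}]
The source $p_{XY}$ is \emph{$\cX$-confusable} if any two letters $x,\wtx\in\cX$ admit a $y\in\cY$ with $p_{XY}(x,y)>0$ and $p_{XY}(\wtx,y)>0$.
\end{definition}

Equivalently, the number
\[
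\lambda\defeq\min_{x,\wtx\in\cX}\ \sum_{y\in\cY}p_Y(y)\,p_{X|Y}(x|y)\,p_{X|Y}(\wtx|y)
\]
is positive. For such a source we set
\[
r\defeq 1+\left\lceil\frac{1}{2\lambda}\right\rceil .
\]

\begin{theorem}\label{thm:main}
Let $p_{XY}$ be $\cX$-confusable and let $R_1<H(X)$. For every $n$, every encoder of rate $R_1$, and every local decoder making at most $d$ probes,
\begin{equation}\label{eq:main}
\frac1n\sum_{i=1}^n\Pr[\hat X_i(C_{\cI_i},Y^n)\neq X_i]\ \geq\ \left(\frac{H(X)-R_1}{2^{d+1}|\cX|^2}\right)^{2r}.
\end{equation}
In particular, for $d\geq1$ we have $\max_i\varepsilon_i\geq2^{-Kd}$, where $K\defeq2r\log\frac{4|\cX|^2}{H(X)-R_1}$ depends only on $p_{XY}$ and $R_1$.
\end{theorem}

The last assertion is the main theorem of~\cite{VCT22}. For adaptive probes the bound stated there is $2^{-\Theta(2^d)}$. The better bound here requires only the remark that $d$ adaptive probes of $C$ still have at most $2^d$ outcomes.

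\emph{Note:} The proof in~\cite{VCT22} draws a second sequence $\wtX^n$ from $Y^n$ and re-encodes it, compares the decoder with a MAP estimator, and then invokes reverse hypercontractivity and the rate-distortion converse. We borrow its coupling, for a single letter only, and its plan of isolating two sets of source sequences with the same probed bits. Lemma~\ref{lem:test} below replaces the $n$-letter coupling, the MAP comparison, and the appeal to reverse hypercontractivity. An entropy count replaces rate-distortion theory.

Lemma~\ref{lem:letter} is a one-letter reverse hypercontractive inequality with a non-optimal exponent, and the existence of such an exponent is known~\cite{MOS13,Kam15}. What we believe to be new is its proof, which takes a few lines and makes the whole converse elementary. The other devices are standard. Induction on coordinates is the usual way to tensorize two-function inequalities~\cite{OD14}. Expanding a product of two nonnegative gaps is the trick behind the Bhatia-Davis inequality~\cite{BD00}. Bounding entropy by a Bhattacharyya sum is familiar from polar coding~\cite{Ari10}.

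\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Preliminaries}
Throughout this section $p_{XY}$ is $\cX$-confusable. Let $(X,Y,\wtX)$ have law
\[
p_{XY\wtX}(x,y,\wtx)\defeq p_Y(y)\,p_{X|Y}(x|y)\,p_{X|Y}(\wtx|y).
\]
Both $(X,Y)$ and $(\wtX,Y)$ have law $p_{XY}$, and $(X,\wtX)$ takes every value in $\cX\times\cX$ with probability at least $\lambda$.

\begin{lemma}\label{lem:letter}
For all $u,v:\cX\to[0,\infty)$,
\[
\bE\big[(u(X)\,v(\wtX))^r\big]\ \geq\ \big(\bE u(X)\cdot\bE v(\wtX)\big)^r .
\]
\end{lemma}

It follows by induction that $Y^n$ cannot reliably distinguish two large sets of source sequences, whatever the decision region $\cD$.

\begin{lemma}\label{lem:test}
For all $n\geq0$, all $\cA,\cB\subseteq\cX^n$, and all $\cD\subseteq\cY^n$,
\[
\Pr[X^n\in\cA,\,Y^n\notin\cD]+\Pr[X^n\in\cB,\,Y^n\in\cD]\ \geq\ \big(\Pr[X^n\in\cA]\,\Pr[X^n\in\cB]\big)^r .
\]
\end{lemma}

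Both lemmas are proved in Section~\ref{sec:lemmas}.

\subsection{Proof of Theorem~\ref{thm:main}}
It suffices to prove~\eqref{eq:main} for deterministic encoders and decoders, since we may condition on the randomness and average afterwards. Then $C$ is a function of $X^n$, and $C_{\cI_i}$ is a function of $C$.

Fix $i$ and write $p(c,a)\defeq\Pr[C_{\cI_i}=c,X_i=a]$. Given $c\in\{0,1\}^d$ and distinct $a,b\in\cX$, apply Lemma~\ref{lem:test} to
\[
\cA=\{x^n:C_{\cI_i}=c,\ x_i=a\},\qquad
\cB=\{x^n:C_{\cI_i}=c,\ x_i=b\},\qquad
\cD=\{y^n:\hat X_i(c,y^n)=a\}.
\]
The two events on the left-hand side of the lemma are disjoint, and the decoder errs on each of them. Hence
\begin{equation}\label{eq:pair}
\sqrt{p(c,a)\,p(c,b)}\ \leq\ \varepsilon_i^{1/(2r)}.
\end{equation}

By Jensen's inequality, any distribution $q$ on $\cX$ satisfies
\[
H(q)\ \leq\ 2\log\sum_a\sqrt{q(a)}\ =\ \log\Big(1+\sum_{a\neq b}\sqrt{q(a)q(b)}\Big)\ \leq\ 2\sum_{a\neq b}\sqrt{q(a)q(b)},
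\]
where the last two sums run over ordered pairs. Take for $q$ the law of $X_i$ given $C_{\cI_i}=c$, average over $c$, and use~\eqref{eq:pair}:
\[
H(X_i|C_{\cI_i})\ \leq\ 2\sum_{c}\sum_{a\neq b}\sqrt{p(c,a)\,p(c,b)}\ \leq\ 2^{d+1}|\cX|^2\,\varepsilon_i^{1/(2r)}.
\]
Finally, $C$ has $nR_1$ bits, so
\[
H(X)-R_1\ \leq\ \frac1nH(X^n|C)\ \leq\ \frac1n\sum_{i=1}^nH(X_i|C_{\cI_i})\ \leq\ 2^{d+1}|\cX|^2\Big(\frac1n\sum_{i=1}^n\varepsilon_i\Big)^{1/(2r)},
\]
the last step by concavity of $z\mapsto z^{1/(2r)}$. This is~\eqref{eq:main}.\hfill$\square$

\subsection{Proofs of Lemmas~\ref{lem:letter} and~\ref{lem:test}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:letter}]
Let $U=u(X)$ and $V=v(\wtX)$. The claim is trivial if either has mean zero, so we may rescale to $\bE U=\bE V=1$. Write $\max u=1+s$ and $\max v=1+t$, where $s,t\geq0$. Expanding $\bE[(1+s-U)(1+t-V)]\geq0$ gives
\[
\bE[UV-1]\geq-st.
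\]
With probability at least $\lambda$, both $U$ and $V$ are at their maxima, and then $UV-1\geq s+t$. Now for every $z\geq0$,
\[
z^r\ \geq\ 1+r(z-1)+\binom r2\max(z-1,0)^2,
\]
by Bernoulli's inequality if $z\leq1$ and by the binomial theorem if $z\geq1$. Setting $z=UV$ and taking expectations,
\[
\bE[(UV)^r]\ \geq\ 1-rst+\binom r2\lambda(s+t)^2\ \geq\ 1,
\]
because $(s+t)^2\geq4st$ and $2\lambda(r-1)\geq1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Denote the left-hand side by $e_n(\cA,\cB,\cD)$. For $n=0$, the spaces $\cX^0$ and $\cY^0$ are single points. Either $\cA$ or $\cB$ is empty and the right-hand side is zero, or both sides equal one.

For $n\geq1$, let $\cA_x\defeq\{x^{n-1}:(x^{n-1},x)\in\cA\}$, and define $\cB_x$ and $\cD_y$ likewise. Put $u(x)=\Pr[X^{n-1}\in\cA_x]$ and $v(x)=\Pr[X^{n-1}\in\cB_x]$. Condition on $(X_n,Y_n)$, calling its value $(x,y)$ in the first term of $e_n$ and $(\wtx,y)$ in the second. Since $(X,Y)$ and $(\wtX,Y)$ both have law $p_{XY}$,
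\begin{align*}
e_n(\cA,\cB,\cD)&=\sum_{x,y,\wtx}p_{XY\wtX}(x,y,\wtx)\;e_{n-1}(\cA_x,\cB_{\wtx},\cD_y)\\
&\geq\bE\big[(u(X)\,v(\wtX))^r\big]\ \geq\ \big(\Pr[X^n\in\cA]\,\Pr[X^n\in\cB]\big)^r,
\end{align*}
by the induction hypothesis and then Lemma~\ref{lem:letter}.
\end{proof}

\section{Extension to $k>2$ sources}\label{sec:ext}
Consider $k$ sources with joint law $p_{X_1,\ldots,X_k}$. This law is $\cX_1$-confusable if any two letters of $\cX_1$ are compatible with a common value of $(X_2,\ldots,X_k)$. Theorem~\ref{thm:main} with $X=X_1$ and $Y=(X_2,\ldots,X_k)$ gives the multi-source converse of~\cite{VCT22}.

\begin{corollary}[Confusable, $k\geq2$ sources]
Let $p_{X_1,\ldots,X_k}$ be $\cX_1$-confusable, and let $X_1^n$ be encoded at rate $R_1<H(X_1)$. A local decoder that makes at most $d\geq1$ probes and knows $X_2^n,\ldots,X_k^n$ errs on some symbol of $X_1^n$ with probability at least $2^{-Kd}$, where $K$ depends only on the source and on $R_1$.
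\end{corollary}

\section{Concluding Remarks}\label{sec:end}
The converse needs the existence of a finite exponent in Lemma~\ref{lem:letter}, but not its best value, and this is why Bernoulli's inequality suffices. Little is lost for a doubly symmetric binary source. There the choice $u=(1+s,1-s)$, $v=(1-s,1+s)$ gives $\bE[(UV)^r]=1+r(4\lambda r-1)s^2+O(s^4)$, so no exponent below $1/(4\lambda)$ is possible.

Like the theorem of~\cite{VCT22}, Theorem~\ref{thm:main} does not let $Y^n$ steer the probes. A decoder that probes both codewords adaptively is therefore covered only through the reduction in~\cite{VCT22} to at most $2^d$ nonadaptive probes. We do not know whether the bound $2^{-O(d)}$ holds when the probed positions may depend on $Y^n$ in an arbitrary way.

\end{document}
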